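# The optimal chromatic bound for capped graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ordered graph is *capped* if, for all vertices $a<b<c<d$, the edges $ac$ and $bd$ imply the edge $ad$. We prove that the largest chromatic number of a capped graph with clique number $\omega$ is exactly $\binom{\omega+1}{2}$. The best previous upper bound was cubic. Our extremal graphs are induced subgraphs of terrain visibility graphs. Consequently, the optimal $\chi$-binding function for induced subgraphs of polygon visibility graphs has order $\omega^2$.

## 1. Introduction

Capped graphs, also called terrain-like graphs, are central to the proof by Davies, Krawczyk, McCarty and Walczak [2] that polygon visibility graphs are $\chi$-bounded. They showed that a capped graph with clique number $\omega\ge2$ has chromatic number at most $4^\omega(\omega-1)$, and conjectured a polynomial bound. Wang [5] proved the conjecture with

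$$\chi\le\min\{3^{\omega-1},\,18(\omega^3-\omega)\}\qquad(\omega\ge 2).$$

To our knowledge, this is the best previous upper bound, and no superlinear lower bound was known. We determine the optimal bound for every clique number.

**Theorem 1.** *Every capped graph $G$ satisfies*
$$\chi(G)\le\binom{\omega(G)+1}{2}.$$

An *ordered hole* is an induced cycle $c_1c_2\cdots c_nc_1$ with $n\ge4$ and $c_1<\dots<c_n$. A *terrain* is an $x$-monotone polygonal chain. Two of its vertices are adjacent in its *visibility graph* if all vertices between them lie strictly below the segment joining them. Terrain visibility graphs are capped (see [2]).

**Theorem 2.** *For every $w\ge1$ there is a capped graph with clique number $w$ and chromatic number $\binom{w+1}{2}$. It can be chosen to have no ordered hole and to be an induced subgraph of a terrain visibility graph.*

Theorem 1 improves Wang's bound for every $\omega\ge3$:

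| $\omega$ | 2 | 3 | 4 | 5 | 10 |
|---|---|---|---|---|---|
| Bound in [5] | 3 | 9 | 27 | 81 | 17820 |
| Exact value | 3 | 6 | 10 | 15 | 55 |

The curve pseudo-visibility graphs of [2] include all induced subgraphs of polygon visibility graphs. For these classes we obtain the optimal bound within a factor of three.

**Corollary 3.** *Every curve pseudo-visibility graph, and in particular every polygon visibility graph, satisfies $\chi\le3\binom{\omega+1}{2}$. For every $w\ge1$, some induced subgraph of a polygon visibility graph has clique number $w$ and chromatic number $\binom{w+1}{2}$.*

**Related work and credit.** The function $\binom{\omega+1}2$ also occurs in work of Krawczyk and Walczak [3] on interval filament graphs, and of Pach and Tomon [4] on semi-comparability graphs. The upper bound in [4] requires an order with no increasing induced path on four vertices, whereas capped graphs can have arbitrarily long increasing induced paths.

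We use Wang's edge ranks (Lemma 4) and his idea of treating each pair of ranks separately. The alternation in Lemma 5 is related to the order reversals in his proof for triangle-free graphs. We replace his forest decomposition by a colouring criterion based on local permutations of the palette. The lower bound follows the game-graph approach of [3].

The proofs of Theorems 1 and 2 are self-contained apart from the de Bruijn–Erdős compactness theorem. Sections 2–4 prove the upper bound. Sections 5 and 6 give the construction and its geometric realization.

### Notation

Graphs are finite and simple, except for one countable graph in Section 5. Put $[k]=\{1,\dots,k\}$. In Sections 2–4, intervals are sets of integers.

We write an edge as $uv$ with $u<v$. It is an *out-edge* of $u$ and an *in-edge* of $v$. Its *length* is the difference between the positions of $v$ and $u$. Edges $ac$ and $bd$ *cross* if $a<b<c<d$. More generally, write

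$$ac\preceq bd\quad\text{if}\quad a\le b<c\le d.$$

In a capped graph,

$$ac\preceq bd\quad\Longrightarrow\quad ad\text{ is an edge and } ac\preceq ad\preceq bd. \tag{1}$$

A function $g$ on the edges is *monotone* if $e\preceq e'$ implies $g(e)\le g(e')$.

## 2. A weight function

Let $G=(V,E)$ be capped, with $\omega=\omega(G)\ge2$. For an edge $uv$, put

$$N(uv)=\{x\le u: xv\in E\},\qquad p(uv)=\omega(G[N(uv)]).$$

The *rank* $p(uv)$ lies in $[\omega-1]$.

**Lemma 4** (Wang [5]). *The function $p$ is monotone. If $a<b<c$ form a triangle, then $p(ab)<p(bc)$.*

*Proof.* By (1), $e\preceq e'$ implies $N(e)\subseteq N(e')$. For a triangle we have $N(ab)\subseteq N(ac)\subseteq N(bc)$, and $b\in N(bc)$ is adjacent to every vertex of $N(ab)$. ∎

Now let $H$ be any capped graph. Write $\ell(x)$ and $\rho(x)$ for the least and greatest neighbours of a nonisolated vertex $x$ in $H$. For an edge $e=uv$ we have $\ell(v)v\preceq u\rho(u)$. Hence

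$$\hat e=\ell(v)\rho(u)$$

is an edge of $H$. It is longer than $e$ if $\ell(v)<u$. We may therefore define, in order of decreasing length,

$$\theta(e)=\begin{cases}0&\text{if }\ell(v)=u,\\ 1-\theta(\hat e)&\text{if }\ell(v)<u.\end{cases} \tag{2}$$

**Lemma 5.** *The function $\theta:E(H)\to\{0,1\}$ is monotone.*

*Proof.* Suppose that $e=ac\preceq e'=bd$, with $\theta(e)=1$ and $\theta(e')=0$. Choose such a pair of maximum total length.

Applying (1) to $\ell(c)c\preceq bd$ and to $ac\preceq b\rho(b)$ gives
$$\ell(d)\le\ell(c)<\rho(b)\le\rho(a).$$
Thus $\widehat{e'}\preceq\hat e$. Since $\theta(e)=1$, we have $\ell(c)<a$, and so $\ell(d)<b$. By (2), $\theta(\widehat{e'})=1$ and $\theta(\hat e)=0$. This is a counterexample of greater total length. ∎

For each interval $J=[j,i]$ with $1\le j\le i\le\omega-1$, let $G_J$ be the spanning subgraph of $G$ formed by the edges with rank in $J$. It is capped, by (1) and Lemma 4. Let $\theta_J$ be the function (2) computed in $G_J$. Extend it to $E$ by giving the value $0$ to edges of rank less than $j$, and $1$ to edges of rank greater than $i$. By Lemmas 4 and 5, this extension is monotone.

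The weight function for Theorem 1 is

$$f=p+\sum_J\theta_J. \tag{3}$$

There are $\binom\omega2$ intervals $J$. Thus $f$ is monotone and

$$1\le f\le \omega-1+\binom{\omega}{2}=\binom{\omega+1}{2}-1.$$

## 3. A colouring criterion

In this section, $G=(V,E)$ is capped and $f:E\to[k-1]$ is any monotone function. For $e=uv$, define

$$\alpha(e)=\max\bigl(\{0\}\cup\{f(u'v):u'<u,\ u'v\in E\}\bigr),$$
$$\beta(e)=\min\bigl(\{k\}\cup\{f(uv'):v'>v,\ uv'\in E\}\bigr).$$

Then $\alpha(e)\le f(e)\le\beta(e)$. Call $e$ *strict* if both inequalities are strict. Its *window* is

$$W(e)=(\alpha(e),\beta(e)]\subseteq[k].$$

If $ac\preceq bd$, comparison with the edge $ad$ gives

$$\begin{aligned}
f(ac)&\le\alpha(bd)&&\text{if }a<b,\\
\beta(ac)&\le f(bd)&&\text{if }c<d,\\
\beta(ac)&\le\alpha(bd)&&\text{if }a<b\text{ and }c<d.
\end{aligned} \tag{4}$$

In particular, **crossing edges have disjoint windows**.

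We always list the out-edges, or the in-edges, of a vertex from longest to shortest. Along the list of out-edges, both $\alpha$ and $\beta$ are nonincreasing. For $\beta$ this is immediate. For $\alpha$, note that if $u'<u<v<v'$ and $u'v,uv'\in E$, then $f(u'v)\le\alpha(uv')$ by (4).

**Proposition 6.** *Suppose that $m:V\to\{0,\dots,k-1\}$ satisfies the following conditions for every edge $e=uv$.*

- **(C1)** *If $f(e)=\beta(e)$, then $f(e)\le m(v)$.*
- **(C2)** *If $f(e)=\alpha(e)$, then $f(e)>m(u)$.*
- **(C3)** *If $e$ is strict and $\beta(e)\le m(u)+1$, then $\alpha(e)<m(v)$.*

*Then $\chi(G)\le k$.*

The idea is to rename the colours between the ends of each edge $e$, using a permutation of $W(e)$. The renamings of crossing edges commute. The routes defined next record the successive names of the colour of one vertex.

### 3.1. Routes

Let $e_1,\dots,e_d$ be the out-edges of $x$, where $d=0$ is allowed. An *out-route* at $x$ is a sequence $s_0,\dots,s_d\in[k]$ such that, for each $l\in[d]$:

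1. either $s_l=s_{l-1}$, or both $s_{l-1}$ and $s_l$ lie in $W(e_l)$;
2. $s_l\le f(e_l)$.

An *in-route* is defined in the same way using the in-edges, with the second condition replaced by $s_l>f(e_l)$. We call $s_0$ the *start*, $s_{l-1}$ the *entry* at $e_l$, and $s_l$ the *exit* at $e_l$.

The entry of an out-route at $e$ is at most $\beta(e)$. The entry of an in-route at $e$ is greater than $\alpha(e)$.

An out-route at $u$ and an in-route at $v$ *clash* at $e=uv$ if their entries at $e$ are equal. This can happen only when $e$ is strict. Indeed, if $f(e)=\alpha(e)$, the exit of the out-route lies outside $W(e)$. Its entry therefore equals its exit and is at most $\alpha(e)$. The case $f(e)=\beta(e)$ is symmetric.

**Lemma 7.** *Suppose each vertex $x$ has an in-route and an out-route with a common start $\mu(x)$, and there are no clashes. Then $\chi(G)\le k$.*

*Proof.* At an edge $e$, the two entries are distinct, and so are the two exits. Hence there is a permutation $\sigma_e$ of $[k]$ that fixes every element outside $W(e)$ and maps each entry to the corresponding exit.

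Fix an ordering of $E$ by nonincreasing length. For $F\subseteq E$, let $\sigma_F$ be the composition of the $\sigma_e$ with $e\in F$, applied in this order. Permutations with disjoint supports commute. So, for disjoint sets $F_1,F_2$,

$$\sigma_{F_1\cup F_2}=\sigma_{F_2}\circ\sigma_{F_1} \tag{5}$$

provided that, for all $e_1\in F_1$ and $e_2\in F_2$, either $e_1$ is longer than $e_2$ or their windows are disjoint.

Put $C(x)=\{yz\in E:y<x<z\}$, and colour $x$ with

$$\varphi(x)=\sigma_{C(x)}^{-1}(\mu(x)).$$

Consider an edge $e=uv$. The set $Z=C(u)\cup C(v)$ is the disjoint union of $C(u)$ and

$$P=\{uz\in E:z>v\},\qquad B=\{yz\in E:u<y<v<z\}.$$

Take $e_1\in C(u)$ and $e_2\in P\cup B$. The left end of $e_1$ precedes that of $e_2$. Thus $e_1$ is longer than $e_2$, or they cross, or $e_1$ ends at or before the left end of $e_2$. In the last case both edges cross $e$, and (4) gives
$$\beta(e_1)\le\alpha(e)\le\beta(e)\le\alpha(e_2),$$
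so their windows are disjoint. Also, given an edge of $P$ and an edge of $B$, either the former is longer or they cross. Applying (5) twice gives

$$\sigma_Z=\sigma_B\circ\sigma_P\circ\sigma_{C(u)}.$$

Now $\sigma_P(\mu(u))$ is the entry at $e$ of the out-route of $u$. It is at most $\beta(e)$, so it is fixed by $\sigma_B$, by (4). Hence $\sigma_Z(\varphi(u))$ equals this entry.

Symmetrically, $\sigma_Z(\varphi(v))$ is the entry at $e$ of the in-route of $v$. The entries differ, so $\varphi(u)\ne\varphi(v)$. ∎

**Lemma 8.** *Assume (C1) and (C2), and fix a vertex $x$.*

*(a) At each strict in-edge $e$ of $x$ with $\alpha(e)<m(x)$, forbid at most one value, this value being at most $\beta(e)$. Then at least $k-m(x)$ numbers start an in-route with no forbidden entry.*

*(b) At each strict out-edge $e$ of $x$ with $\beta(e)>m(x)+1$, forbid at most one value, this value being greater than $\alpha(e)$. Then at least $m(x)+1$ numbers start an out-route with no forbidden entry.*

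*Proof.* For (a), let $e_1,\dots,e_d$ be the in-edges of $x$. Write $m=m(x)$, $f_0=0$ and $f_l=f(e_l)$, so that $\alpha(e_l)=f_{l-1}$.

Let $S_l$ be the set of values $s_l\in(f_l,k]$ from which an in-route can be continued through $e_{l+1},\dots,e_d$ with no forbidden entry. We prove by downward induction that

$$|S_l|\ge k-\max\{m,f_l\}.$$

This holds for $S_d=(f_d,k]$. For the step from $l$ to $l-1$, put $W=W(e_l)$ and note two facts.

- If $S_l\cap W=\varnothing$, then all elements of $S_l$ exceed $\beta(e_l)$, so $S_{l-1}\supseteq S_l$.
- If $S_l\cap W\ne\varnothing$, then $S_{l-1}$ contains $S_l\cup W$, except possibly for the value forbidden at $e_l$.

If a value is forbidden at $e_l$, then $e_l$ is strict, so $f_l\in W\setminus S_l$. In all cases, therefore, $|S_{l-1}|\ge|S_l|$. This completes the step when $f_l\le m$.

Suppose $f_l>m$. Then $S_l=(f_l,k]$ by induction, and $f_l<\beta(e_l)$ by (C1). By the second fact, $S_{l-1}$ contains all of $(f_{l-1},k]$ except possibly one forbidden value. Such a value exists only if $f_{l-1}<m$. This completes the induction, and $l=0$ gives (a).

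Part (b) follows by reversing the vertex order and replacing $f$, $m$ and each route value $s$ by $k-f$, $k-1-m$ and $k+1-s$, respectively. ∎

### 3.2. Proof of Proposition 6

Call an edge $uv$ *low* if $\beta(uv)\le m(u)+1$, and *high* otherwise. In each list of out-edges, the high edges come first. We construct the routes required by Lemma 7 in two passes.

**First pass, from left to right.** We give each vertex $x$ a provisional out-route. At each strict low in-edge $ux$, forbid the entry of the provisional out-route of $u$. Let $S(x)$ be the set of starts of in-routes at $x$ that avoid these entries. By (C3) and Lemma 8(a),

$$|S(x)|\ge k-m(x).$$

By Lemma 8(b), with nothing forbidden, some element of $S(x)$ starts an out-route. Let $s(x)$ be the least such element. Choose any out-route starting at $s(x)$ as the provisional route.

**Second pass, from right to left.** When we reach $x$, all later vertices have their final routes. We find an out-route at $x$ that

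- starts in $S(x)$,
- has no clash at a high edge, and
- has the provisional entry at every low edge.

If $s(x)\le\alpha(e)$ for every high out-edge $e$ of $x$, keep the provisional route. Its value stays equal to $s(x)$ through all high edges, so it has no clash there.

Otherwise, let $e^*$ be the last high out-edge. Since $\alpha$ is nonincreasing along the list, $\alpha(e^*)<s(x)$. At each strict high edge $xv$, forbid the entry of the final in-route of $v$. By Lemma 8(b), at least $m(x)+1$ numbers start out-routes avoiding these entries. One of these routes has its start $s'$ in $S(x)$, and $s'\ge s(x)$ by the choice of $s(x)$.

Both this route and the provisional route start above $\alpha(e^*)$. All windows up to and including $W(e^*)$ lie above $\alpha(e^*)$, so both routes stay above $\alpha(e^*)$ through their exits at $e^*$. Thus the entry of the new route at $e^*$ and the exit of the provisional route at $e^*$ both lie in $W(e^*)$. Follow the new route up to that entry, and the provisional route from that exit onwards. The result is an out-route with the three properties.

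Finally, choose an in-route at $x$ with the same start that avoids the entries forbidden in the first pass. This is possible because the start lies in $S(x)$.

The second pass prevents clashes at high edges. It preserves the entries of out-routes at low edges, so the restrictions from the first pass prevent clashes there too. Lemma 7 now gives $\chi(G)\le k$. ∎

## 4. Proof of Theorem 1

The theorem is trivial for edgeless graphs. Otherwise, let $k=\binom{\omega+1}{2}$ and let $f$ be the weight (3).

Define $m(v)$, from left to right, as the maximum of $0$ and the following numbers:

- $f(e)$, for each in-edge $e$ of $v$ with $f(e)=\beta(e)$;
- $\alpha(e)+1$, for each strict in-edge $e=uv$ with $\beta(e)\le m(u)+1$.

Then $0\le m(v)\le k-1$, and (C1) and (C3) hold. It remains to prove (C2). Suppose that some edge $xc$ satisfies $\alpha(xc)=f(xc)\le m(x)$.

### Step 1: tracing back the value of $m$

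Starting at $x$, repeatedly follow an in-edge that attains the maximum defining $m$, until an edge of the first kind is used. The value of $m$ stays positive, since an edge $uv$ of the second kind has $m(u)\ge f(uv)\ge1$. We obtain a path

$$a=x_0<x_1<\dots<x_n=x<x_{n+1}=c,\qquad n\ge1.$$

Its edges $e_l=x_lx_{l+1}$ satisfy

$$\beta(e_0)=f(e_0)=m(x_1),\qquad \alpha(e_n)=f(e_n)\le m(x_n).$$

For $1\le l<n$, the edge $e_l$ is strict and

$$m(x_{l+1})=\alpha(e_l)+1\le f(e_l)\le\beta(e_l)-1\le m(x_l).$$

Consequently,

$$f(e_0)\ge f(e_1)\ge\dots\ge f(e_n), \tag{6}$$

and, if $n\ge2$,

$$\beta(e_1)\le f(e_0)+1,\qquad \alpha(e_{n-1})\ge f(e_n)-1. \tag{7}$$

The path has two further properties.

**(P1)** If $0\le l<n$ and $x_ly\in E$ with $y>x_{l+1}$, then $y>x_n$.

Otherwise $x_h<y\le x_{h+1}$ for some $l<h<n$. By (4), $f(e_l)\le f(x_ly)\le\alpha(e_h)<f(e_h)$, contrary to (6).

**(P2)** If $1\le l\le n$ and $yx_{l+1}\in E$ with $y<x_l$, then $y<x_1$.

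Otherwise $x_h\le y<x_{h+1}$ for some $1\le h<l$. By (4), $f(e_h)<\beta(e_h)\le f(yx_{l+1})\le f(e_l)$, again contrary to (6).

### Step 2: choosing an interval of ranks

Since $\beta(e_0)=f(e_0)<k$, there is an edge $at$ with $t>x_1$ and $f(at)=f(e_0)$. Similarly, there is an edge $rc$ with $r<x_n$ and $f(rc)=f(e_n)$. By (P1) and (P2), $t>x_n$ and $r<x_1$.

If $r\ge a$ or $t\le c$, then $ac\in E$ by (1). In that case $e_0\preceq ac\preceq e_n$, so these three edges have equal weight by (6), and we replace $r$ by $a$ and $t$ by $c$. Thus in all cases we have edges $at,rc$ with

$$r\le a<x_1\le x_n<c\le t,\qquad f(at)=f(e_0),\qquad f(rc)=f(e_n).$$

Here $e_0\preceq at$, $rc\preceq e_n$ and $rc\preceq at$. All summands in (3) are monotone, so each summand $g$ satisfies

$$g(e_n)=g(rc)\le g(at)=g(e_0). \tag{8}$$

Put $j=p(e_n)$, $i=p(e_0)$, $J=[j,i]$ and $\theta=\theta_J$. All four edges in (8) belong to $G_J$. From now on, $\ell$, $\rho$ and hats refer to $G_J$. Write $a'=\ell(x_1)$ and $c'=\rho(x_n)$, so that

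$$\hat e_0=a'\rho(a),\qquad \hat e_n=\ell(c)c',\qquad \rho(a)\ge t,\qquad \ell(c)\le r.$$

By (2), and because $\ell(c)<x_n$,

$$\theta(e_0)=1\ \Rightarrow\ \theta(\hat e_0)=0,\qquad \theta(e_n)=0\ \Rightarrow\ \theta(\hat e_n)=1. \tag{9}$$

### Step 3: the contradiction

By (8), there are three cases.

**Case 1: $\theta(e_0)=\theta(e_n)=1$.** If $r\le a'$, then $rc\preceq\hat e_0$. This is impossible, since $\theta(rc)=1$ and $\theta(\hat e_0)=0$. Hence $a'<r$, and $a'x_1\preceq rc$ gives $a'c\in E$.

We have $a'x_n\notin E$. Otherwise the triangle $a',x_n,c$ would give
$$j\le p(a'x_1)\le p(a'x_n)<p(e_n)=j.$$
In particular, $n\ge2$.

Since $\theta(e_n)=1$, we have $f(e_n)\ge2$. By (7), there is an edge $yx_n$ with $y<x_{n-1}$ and
$$f(yx_n)\ge f(e_n)-1.$$
By (P2), $y<x_1$. In fact $y<a'$, since otherwise $a'x_1\preceq yx_n$ would give $a'x_n\in E$. Therefore $yx_n\preceq a'c$, and $yc\in E$.

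The triangle $y,x_n,c$ gives $p(yx_n)<j$, and hence $\theta(yx_n)=0$. Since $yx_n\preceq yc\preceq e_n$, no summand of (3) is larger on $yx_n$ than on $e_n$. Both $p$ and $\theta$ are strictly smaller. Thus $f(yx_n)\le f(e_n)-2$, a contradiction.

**Case 2: $\theta(e_0)=\theta(e_n)=0$.** If $c'\le t$, then $\hat e_n\preceq at$. This is impossible, since $\theta(\hat e_n)=1$ and $\theta(at)=0$. Hence $c'>t$, and $at\preceq x_nc'$ gives $ac'\in E$.

We have $x_1c'\notin E$. Otherwise the triangle $a,x_1,c'$ would give
$$i=p(e_0)<p(x_1c')\le p(x_nc')\le i.$$
In particular, $n\ge2$.

Since $\theta(e_0)=0$, we have $f(e_0)\le k-2$. By (7), there is an edge $x_1y$ with $y>x_2$ and
$$f(x_1y)\le f(e_0)+1.$$
By (P1), $y>x_n$. In fact $y>c'$, since otherwise $x_1y\preceq x_nc'$ would give $x_1c'\in E$. Therefore $ac'\preceq x_1y$, and $ay\in E$.

The triangle $a,x_1,y$ gives $p(x_1y)>i$, and hence $\theta(x_1y)=1$. Since $e_0\preceq ay\preceq x_1y$, we obtain $f(x_1y)\ge f(e_0)+2$, a contradiction.

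**Case 3: $\theta(e_0)=1$ and $\theta(e_n)=0$.** We have $\ell(c)\le a'$. This is clear if $r\le a'$, and otherwise $a'x_1\preceq rc$ gives $a'c\in E(G_J)$.

Similarly, $c'\le\rho(a)$. This is clear if $c'\le t$, and otherwise $at\preceq x_nc'$ gives $ac'\in E(G_J)$.

Thus $\ell(c)\le a'<c'\le\rho(a)$, which says that $\hat e_n\preceq\hat e_0$. By (9), this contradicts the monotonicity of $\theta$.

So (C2) holds, and Proposition 6 gives $\chi(G)\le\binom{\omega+1}{2}$. ∎

## 5. The matching construction

Fix $w\ge1$. We construct a countable ordered graph $U_w$, whose vertices are real numbers, together with a rooted tree of *states*.

A state $s$ consists of an open interval $I_s$ and two sequences $(L_1,\dots,L_a)$ and $(R_1,\dots,R_b)$ of *blocks*. The blocks are nonempty finite stable sets of vertices already constructed. Any two blocks of the state are complete to each other, and

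$$a+b\le w,\qquad L_1<\dots<L_a<I_s<R_b<\dots<R_1.$$

The root has interval $\mathbb R$ and no blocks.

A *move* at $s$ is a pair $(i,j)$ with $0\le i\le a$, $0\le j\le b$ and $i+j<w$. Give the moves pairwise disjoint nonempty open subintervals of $I_s$. For a move $(i,j)$ with subinterval $I$, create a vertex $x\in I$ and join it to

$$L_1\cup\dots\cup L_i\cup R_1\cup\dots\cup R_j.$$

With the convention $L_{a+1}=R_{b+1}=\varnothing$, the move gives $s$ two children.

- The *right state of $x$* has interval $I\cap(x,\infty)$ and sequences
 $$(L_1,\dots,L_i,L_{i+1}\cup\{x\}),\qquad (R_1,\dots,R_j).$$
- The *left state of $x$* has interval $I\cap(-\infty,x)$ and sequences
 $$(L_1,\dots,L_i),\qquad (R_1,\dots,R_j,R_{j+1}\cup\{x\}).$$

Both satisfy the definition of a state. Performing every move at every state, generation by generation, defines $U_w$.

The vertices in $I_s$ are exactly those created at $s$ or at its descendants. Induction on the distance from $s$ to the creating state gives the following property.

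**(S)** For each vertex in $I_s$, its neighbours outside $I_s$ form a set $L_1\cup\dots\cup L_g\cup R_1\cup\dots\cup R_h$ for some $0\le g\le a$ and $0\le h\le b$.

**Lemma 9.** *The graph $U_w$ is capped, has no ordered hole, and has clique number at most $w$.*

*Proof.* The neighbours of a vertex that were created before it lie in at most $w-1$ stable sets. Hence every clique has at most $w$ vertices.

Let $v_1<v_2<v_3<v_4$, with edges $v_1v_3$ and $v_2v_4$. Take the deepest state $s$ with $v_2,v_3\in I_s$. If $v_1,v_4\notin I_s$, then by (S) they lie in different blocks of $s$, so they are adjacent.

Otherwise, by symmetry, assume $v_4\in I_s$. The edge $v_2v_4$ does not lie within the interval of a child of $s$. Thus one end was created at $s$, and the other lies in the interval of its left or right state. If $v_4$ was created at $s$, then the interval of its left state contains $v_2$ and $v_3$, a contradiction. So $v_2$ was created at $s$, and the interval of its right state $s'$ contains $v_3$ and $v_4$. By (S), $v_1$ lies in a left block of $s'$. The vertex $v_4$ is adjacent to $v_2$, which lies in the last left block of $s'$. By (S) again, $v_4$ is adjacent to $v_1$. Hence $U_w$ is capped.

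Finally, consider a path $u<x<v$. If $x$ was created after both ends, then $u$ and $v$ lie in different blocks of one state and are adjacent. If $x$ was created after $u$ and before $v$, then (S) for the right state of $x$ shows that $u$ and $v$ are adjacent. The reverse case is symmetric. So the middle vertex of an increasing induced three-vertex path is created before both ends. In an ordered hole, each of $c_2,c_3$ would therefore be created before the other, which is impossible. ∎

**Lemma 10.** *Every proper colouring of $U_w$ uses at least $\binom{w+1}{2}$ colours.*

*Proof.* Fix a proper colouring with finitely many colours, and let $c(A)$ be the number of colours used on $A$.

Call a pair of sequences $(\mathbf L,\mathbf R)$ *available* if they are initial segments of the two sequences of one state. Write $\mathbf L+A$ for the sequence obtained by appending a block $A$.

**Claim.** Let $d\ge1$, and let $(\mathbf L,\mathbf R)$ be available with $|\mathbf L|+|\mathbf R|\le w-d$. Then some available pair $(\mathbf L+A,\mathbf R)$ has $c(A)\ge d$.

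For $d=1$, use the move $(|\mathbf L|,|\mathbf R|)$ at a state witnessing availability.

Let $d\ge2$. The same move shows that $(\mathbf L,\mathbf R+B)$ is available for some $B$. Among all such blocks, choose $B$ with $c(B)$ maximum. By induction, some available pair $(\mathbf L+A,\mathbf R+B)$ has $c(A)\ge d-1$.

At a state witnessing this last pair, the move $(|\mathbf L|,|\mathbf R|)$ creates a vertex $x$ for which both

$$(\mathbf L+(A\cup\{x\}),\ \mathbf R)\qquad\text{and}\qquad(\mathbf L,\ \mathbf R+(B\cup\{x\}))$$

are available. By the maximality of $c(B)$, the colour of $x$ occurs on $B$. Since $A$ is complete to $B$, this colour does not occur on $A$. Thus $c(A\cup\{x\})\ge d$, proving the claim.

Starting with two empty sequences, apply the claim for $d=w,w-1,\dots,1$. We obtain pairwise complete blocks carrying at least $w,w-1,\dots,1$ colours. Their colour sets are disjoint, which proves the lemma. ∎

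By the de Bruijn–Erdős theorem [1], for finite $k$ a graph is $k$-colourable whenever all its finite subgraphs are. Hence some finite induced subgraph of $U_w$ has chromatic number at least $\binom{w+1}{2}$. By Lemma 9 and Theorem 1, its clique number is exactly $w$ and its chromatic number is exactly $\binom{w+1}{2}$.

## 6. Realization by visibility

The next lemma completes the proof of Theorem 2.

**Lemma 11.** *Every finite induced subgraph of $U_w$ is an induced subgraph of a terrain visibility graph.*

*Proof.* A *scene* is a finite set of points with distinct abscissae. For a nonvertical segment or ray, consider the points of the scene whose abscissae lie in the interior of its horizontal range. The segment or ray is *clear* if all these points lie strictly below it, and *blocked* if one lies strictly above it.

For $h\in[w]$, the *$h$-th left ray* from a point has direction $(-1,1/h)$. The *$h$-th right ray* has direction $(1,1/h)$.

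Let $V_N(s)$ be the set of vertices created in the first $N$ generations starting at the state $s$. We show by induction on $N$ that there is a scene containing points for $V_N(s)$, in their given order, with two properties.

1. The segment between two vertices is clear if they are adjacent, and blocked otherwise.
2. For each block $L_h$ of $s$, the $h$-th left ray from a vertex is clear if the vertex is complete to $L_h$, and blocked otherwise. The same holds for right blocks and right rays.

Both properties are preserved by translation and positive scaling, and by sufficiently small changes in the slopes of the rays. For $N=0$, use the empty scene.

*One move.* For the inductive step, first consider a single move $(i,j)$, with new vertex $x$. Take the scenes for its left and right states given by induction. Put $\lambda=1/(i+1)$ and $\mu=1/(j+1)$. Choose $0<\varepsilon<\min\{\lambda,\mu\}$ so that both scenes tolerate changes of at most $2\varepsilon$ in the ray slopes. For large $D$, consider the five points

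$$x=(0,0),\qquad y^-=(-1,-\mu+\varepsilon),\qquad y^+=(1,-\lambda+\varepsilon),$$
$$z^-=(-D,\lambda D+\varepsilon/2),\qquad z^+=(D,\mu D+\varepsilon/2).$$

At abscissa $-D$, the $h$-th left rays from $x$, $y^-$ and $y^+$ have heights

$$\frac Dh,\qquad \frac{D-1}{h}-\mu+\varepsilon,\qquad \frac{D+1}{h}-\lambda+\varepsilon.$$

For sufficiently large $D$, all three pass above $z^-$ when $h\le i$, and below it when $h\ge i+2$. When $h=i+1$, the ray from $y^+$ passes above $z^-$ and the other two pass below it. Every left ray from $x$ passes above $y^-$. For $h\le i+1$, the ray from $y^+$ passes above both $x$ and $y^-$.

Thus the left rays from $x$ and $y^-$ are clear for $h\le i$, those from $y^+$ are clear for $h\le i+1$, and the remaining left rays from these points are blocked. The symmetric statements hold for right rays.

Replace $y^-$ and $y^+$ by sufficiently small copies of the scenes for the left and right states of $x$, respectively. The statements above and the induction hypothesis give property 2.

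For property 1, segments within either copy keep their status, and $x$ blocks every segment between the copies. If $v$ is a vertex in the right copy, the slope of the segment from $v$ to $x$ is within $2\varepsilon$ of that of its $(i+1)$-th left ray. So this segment is clear if $v$ is complete to $L_{i+1}\cup\{x\}$, and blocked otherwise. By (S), that completeness is equivalent to $v$ being adjacent to $x$. The left copy is symmetric.

*Combining the moves.* Place sufficiently small copies of the scenes for the moves near $(1,0),(3,0),(5,0),\dots$, in the order of their intervals. Between consecutive copies add points of height $1/(2w)$, at abscissae $2,4,\dots$. These points block all segments between different copies. Each ray rises by at least $1/w$ per unit of horizontal distance, so it passes above the added points and the other copies. This completes the induction.

Finally, take the scene for the root and a sufficiently large $N$, and join its points from left to right. By property 1, this terrain has the required induced subgraph. ∎

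*Proof of Corollary 3.* Davies, Krawczyk, McCarty and Walczak [2] proved that the vertices of every curve pseudo-visibility graph, ordered along the curve, can be partitioned into three sets that each induce a capped graph. Apply Theorem 1 to the three sets with disjoint palettes.

For the lower bound, take the terrain from Lemma 11 and join its two ends to a new point sufficiently high above its middle. This gives a simple polygon. Clear segments lie in the polygon and blocked segments leave it. Its visibility graph therefore contains the graph of Theorem 2 as an induced subgraph. ∎

The auxiliary points in this construction may increase the clique number of the full visibility graph. The lower bound in Corollary 3 is therefore asserted only for induced subgraphs, as in the usual definition of a $\chi$-binding function.
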